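\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\renewcommand{\l}{\lambda}
\renewcommand{\i}{\mathrm{i}}
\renewcommand{\d}{\mathrm{d}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ind}{ind}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Weyl asymptotics at high contrast]{Weyl asymptotics of the real and the non-real transmission eigenvalues at high contrast}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove separate Weyl formulas for the real and for the non-real interior transmission eigenvalues in dimensions $n\ge2$, with no symmetry or convexity assumption. The index of refraction is $\gamma^2a(x)$, where $\gamma$ is any sufficiently large number. Either the smooth domain is arbitrary and $a$ belongs to an open dense set, or $a=1$ and the domain is generic.
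\end{abstract}
\maketitle

\section{Introduction}

Our goal is to find the asymptotic number of the real Interior Transmission Eigenvalues (ITEs) of a medium without symmetries. Let $\Omega\subset\R^n$, $n\ge2$, be a bounded connected domain with smooth boundary $\Gamma$ and outer unit normal $\nu$, and let $m>0$ be smooth in $\bar\Omega$. A number $\l\ne0$ is an ITE if the system
\begin{equation}\label{ITP}
\begin{cases}
(\Delta+\l^2m)u=0,\quad (\Delta+\l^2)v=0&\text{in }\Omega,\\
u=v,\quad \partial_\nu u=\partial_\nu v&\text{on }\Gamma
\end{cases}
\end{equation}
has a solution $(u,v)\ne0$, called an eigenpair. We identify $\l$ with $-\l$.

The problem goes back to Kirsch \cite{K} and to Colton and Monk \cite{CM}. The real ITEs are the ones visible in scattering data, and they include every frequency at which some incident wave fails to scatter. Their existence for general media is due to P\"aiv\"arinta and Sylvester \cite{PaS}. Cakoni, Gintides and Haddar \cite{CGH} showed that there are infinitely many. See \cite{CV} for a recent survey.

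The count of all ITEs, real or not, is well understood when $m\ne1$ on $\Gamma$. After earlier work including \cite{Ro}, Petkov and Vodev \cite{PV} and Vodev \cite[Corollary~2.3]{V2} proved that the number of the ITEs with $|\l|\le r$, with their algebraic multiplicities, is
\begin{equation}\label{all}
N_\C(r)=\frac{\omega_n}{(2\pi)^n}\,r^n\int_\Omega(1+m^{n/2})\,\d x+O_\epsilon(r^{n-1+\epsilon}),\quad \epsilon>0,
\end{equation}
where $\omega_n$ is the volume of the unit ball.

Much less is known about the number $N(r)$ of the ITEs in $(0,r]$. Lakshtanov and Vainberg \cite{LV1} proved the lower bound
\begin{equation}\label{lower}
N(r)\ge\frac{\omega_n}{(2\pi)^n}\,r^n\Big|\int_\Omega(1-m^{n/2})\,\d x\Big|+O(r^{n-\delta}),\quad\delta>0.
\end{equation}
In \cite{LV2} they obtained an asymptotic formula in which the ITEs are counted with signs, so that cancellations are possible. Pham and Stefanov \cite{PS} proved that the leading term in \eqref{lower} is exact when $\Omega$ is a ball and $m$ is constant. To our knowledge, this is the only case with $n\ge2$ in the literature where the asymptotic of $N(r)$ is known. Likewise, the existence of infinitely many non-real ITEs appears there only for spherically stratified media, see \cite{LC,CV}.

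As in \cite{PS}, $N(r)$ counts the ITEs with their geometric multiplicities, i.e., the dimensions of the spaces of eigenpairs. The algebraic multiplicity is that of $\l^2$ as an eigenvalue of $\mathcal P=\diag(-m^{-1}\Delta,-\Delta)$, with domain $u,v,\Delta u,\Delta v\in L^2$, $u-v\in H^2_0$. Let $N_m(r)$ be the number of the Dirichlet eigenvalues of $-m^{-1}\Delta$ not exceeding $r^2$.

\begin{theorem}\label{thm1}
For every $\Omega$ there is an open and dense set of positive functions $a\in C^\infty(\bar\Omega)$ with the following property. There is $\gamma_0$ such that for every $\gamma\ge\gamma_0$ and $m=\gamma^2a$,
\begin{equation}\label{weyl}
\begin{split}
N(r)&=|N_m(r)-N_1(r)|+O(r^{n-1})\\
&=\frac{\omega_n}{(2\pi)^n}\,r^n\int_\Omega\big|1-m^{n/2}\big|\,\d x+O(r^{n-1}).
\end{split}
\end{equation}
\end{theorem}

\begin{theorem}\label{thm2}
There is a residual set of domains $\Omega$, in the $C^\infty$ topology, with the following property. There is $\gamma_0$ such that \eqref{weyl} holds for every constant $m=\gamma^2$ with $\gamma\ge\gamma_0$ or $0<\gamma\le1/\gamma_0$.
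\end{theorem}

\begin{theorem}\label{thm3}
In either theorem, $\gamma_0$ and constants $\l_0,c>0$ can be chosen so that for every $\gamma\ge\gamma_0$:

{\rm (a)} the algebraic and the geometric multiplicity of each real ITE $\l\ge\l_0$ coincide;

{\rm (b)} each non-real ITE with $\Re\l\ge\l_0$ satisfies $|\Im\l|>c/\gamma$;

{\rm (c)} the number of the non-real ITEs with $|\l|\le r$, with algebraic multiplicities, is
\[
2(2\pi)^{-n}\omega_n|\Omega|\,r^n+O_\epsilon(r^{n-1+\epsilon}),\quad\epsilon>0.
\]
\end{theorem}

Thus the leading term in \eqref{lower} is exact for an open set of media on every smooth domain, of any topology. The non-real ITEs of those media have a positive density, which does not depend on $m$. The generic conditions are explicit; they are (A) and (B) in Section~\ref{sec_rays}. The threshold $\gamma_0$ comes from a compactness argument and is not explicit. We prove nothing for moderate contrasts.

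The theorems follow from the inequality
\begin{equation}\label{key}
\int_\Omega m|u|^2\,\d x>\int_\Omega|v|^2\,\d x
\end{equation}
for all high frequency eigenpairs near the real axis. The difference of the two sides is the quantity which determines the signs in \cite{LV2}, see also \cite{KL}.

A large contrast alone does not explain \eqref{key}. As a model, let $u$ and $v$ live on intervals of lengths $L$ and $1$, with $m=\gamma^2$ and the same Cauchy data $(f,\l g)$ at one end. For large $\l$, the two sides of \eqref{key} are close to $L(\gamma^2|f|^2+|g|^2)/2$ and $(|f|^2+|g|^2)/2$. If $f=0$, the contrast drops out and only the lengths matter.

The gain comes from $n\ge2$. For large $\gamma$, Snell's law lets $u$ exchange energy with $v$ only along rays almost perpendicular to $\Gamma$. The role of $L$ is played by the distance which such a ray travels before it hits $\Gamma$ perpendicularly again. Generically, this is infinite for all but countably many starting points, and $v$ cannot reflect at those points only. When $m$ is constant, one obstruction survives every perturbation: the chords perpendicular to $\Gamma$ at both ends. We remove it by showing that one boundary profile cannot be stationary along such a chord at two very different wavelengths.

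Section~\ref{sec2} collects the tools. We prove \eqref{key} in Sections~\ref{sec3} and~\ref{sec4}, count the ITEs in Section~\ref{sec5}, and show in Section~\ref{sec6} that (A) and (B) are generic.

\section{Rays and measures}\label{sec2}

\subsection{Rays and the two geometric conditions}\label{sec_rays}
Let $a>0$ be smooth and set $p=|\xi|^2-a(x)$. In boundary normal coordinates, with $x_n=\dist(x,\Gamma)$, we have $p=\xi_n^2-R(x,\xi')$. On $T^*\Gamma$, put
\[
R_0=R|_{x_n=0}=a-|\xi'|^2,\qquad R_1=\partial_{x_n}R|_{x_n=0}.
\]
An \emph{$a$-ray} is a generalized bicharacteristic of $p$ in $\{p=0\}$, see \cite{MS} and \cite[Definition~24.3.7]{H}. The $1$-rays are called Euclidean. Inside $\Omega$, an $a$-ray follows a geodesic of $a\,\d x^2$. At a boundary point with $R_0>0$ it has a \emph{reflection}, which is \emph{perpendicular} if $\xi'=0$.

The points with $R_0=0$ are glancing. Such a point has finite order if the geodesic through it has a contact of finite order with $\Gamma$. Equivalently, $R_1$ does not vanish there to infinite order along the flow of $H_{R_0}$. On each side of a point of finite order, a ray is locally unique. It is either an interior geodesic arc, or a gliding arc on which $R_1<0$ away from isolated points \cite[Section~24.3]{H}. Let $\mathcal O$ be the set of those $a$ for which all glancing points have finite order. For $a\in\mathcal O$, the rays are unique and reversible, and they consist of finitely many arcs in finite time.

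An \emph{orthoray} is a piece of an $a$-ray between two consecutive perpendicular reflections. Let $Z(a)\subset\Gamma$ be the set of the endpoints of all orthorays. For a variable index we assume the following.

\smallskip
{\bf (A)} $a\in\mathcal O$ and $Z(a)$ is countable. No straight line transversal to $\Gamma$ at a point of $Z(a)$ has a contact of infinite order with $\Gamma$. No Euclidean ray has three successive reflections at points of $Z(a)$, joined by straight segments.
\smallskip

A \emph{double normal} is a segment $[x,y]\subset\bar\Omega$ perpendicular to $\Gamma$ at both ends. Traversed back and forth, it is a periodic Euclidean ray. If $L=|x-y|$, put $A_x=I-LS_x$ and $A_y=I-LS_y$, where $S=\d\nu$ is the shape operator. Both act on $(x-y)^\perp$. For a constant index we assume the following.

\smallskip
{\bf (B)} $1\in\mathcal O$ and $Z(1)$ is countable. A periodic Euclidean ray without gliding arcs, with all its reflections in $Z(1)$, is a double normal. Each double normal meets $\Gamma$ only at its ends, and none of $0,\frac12,1$ is an eigenvalue of $A_xA_y$.

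\subsection{Three standard facts}
We write $H^s_h$ for the semiclassical Sobolev spaces and $\|\cdot\|$ for the $L^2$ norms on $\Omega$ and on $\Gamma$. We pass to subsequences without mention.

\emph{The Rellich estimate.} If $(h^2\Delta+a+\i h)\psi=hF$ and $h$ is small, then
\begin{equation}\label{rellich}
\|\psi\|_{H^1_h(\Omega)}+\|h\partial_\nu\psi\|\le C\big(\|F\|+\|\psi\|_{H^1_h(\Gamma)}\big).
\end{equation}
Indeed, pairing with $\psi$ gives $\|\psi\|^2_{H^1_h}\le C(\|F\|^2+\|h\partial_\nu\psi\|\,\|\psi|_\Gamma\|)$. Let $X$ be a smooth real vector field equal to $\nu$ on $\Gamma$. Pairing with $X\psi$ bounds $\|h\partial_\nu\psi\|$ by the other three norms in \eqref{rellich}.

\emph{The elliptic region} (see \cite{V1,V2}). Let $b$ vary in a bounded subset of $C^\infty(\bar\Omega;\C)$. Let $\Pi$ be an $h$-pseudodifferential operator of order zero on $\Gamma$, microsupported in $|\xi'|^2\ge\sup|b|+\delta$, $\delta>0$. There is a parametrix $\mathcal K=O(h^{1/2}):L^2(\Gamma)\to L^2(\Omega)$ such that $\mathcal K\phi|_\Gamma=\Pi\phi$ and $(h^2\Delta+b)\mathcal K$ is $O(h^\infty)$ and smoothing. The operator $h\partial_\nu\mathcal K$ is pseudodifferential, microsupported where $\Pi$ is, and its principal symbol is that of $\Pi$ times $\sqrt{|\xi'|^2-b}$. By Green's formula, every solution of $(h^2\Delta+b)\psi=0$ satisfies
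\begin{equation}\label{ell}
\Pi\, h\partial_\nu\psi=\Lambda(\psi|_\Gamma)+O(h^\infty)\|\psi\|
\end{equation}
in each Sobolev norm, where $\Lambda$ has that same principal symbol.

\emph{The transport equation} (see \cite{GL}, \cite{Mi}, \cite[Section~2]{GLS}). Let $a_h\to a$ in $C^\infty$ and $\|(h^2\Delta+a_h)\psi\|=o(h)$. Assume that $\|\psi\|$ and $\|\psi\|_{H^1_h(\Gamma)}$ are bounded. Then so is the left side of \eqref{rellich}. The semiclassical measure $\mu$ of $1_\Omega\psi$ is carried by $\{p=0,\ x\in\bar\Omega\}$ and has mass $\lim\|\psi\|^2$. Let $\sigma_D$ and $\sigma_N$ be the measures of $\psi|_\Gamma$ and $h\partial_\nu\psi$, and let $\sigma_{ND}$ be their joint measure. Then $\sigma_N+R_0\sigma_D=0$ on $\{R_0<0\}$, and for $b\in C_0^\infty(\R^{2n})$,
\begin{equation}\label{GL}
\int H_pb\,\d\mu=\int_{R_0\ge0}b_1\,\d(\sigma_N+R_0\sigma_D)+2\int_{R_0\ge0}b_0\,\d\Im\sigma_{ND}.
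\end{equation}
Here $b(x,\xi'\pm\sqrt{R_0}\,\nu)=b_0\pm\sqrt{R_0}\,b_1$, with $b_1$ extended to $R_0=0$ by continuity. To obtain \eqref{GL}, one divides $b$ by $p$ to make it affine in $\xi_n$, and applies Green's formula to the commutator of its quantization with $h^2\Delta+a_h$. This computation is uniform for $a_h$ bounded in $C^\infty$.

\subsection{Decomposing a measure into rays}
Let $\mu$ and $\sigma$ be finite non-negative measures on $\{p=0,\ x\in\bar\Omega\}$ and on $\{R_0\ge0\}$. We call the pair $(\mu,\sigma)$ \emph{balanced} if $\int H_pb\,\d\mu=\int b_1\,\d\sigma$ for all $b$. The next lemma is a form of the invariance theorem for such measures, compare \cite{BL}. We include a proof because we allow contacts of infinite order.

\begin{lemma}\label{super}
Let $(\mu,\sigma)$ be balanced. There is a finite measure on the $a$-rays defined on $\R$, non-zero if $\mu\ne0$, with the following properties. Almost every ray satisfies
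\begin{equation}\label{bounce}
\dot x=2\xi,\qquad \d\xi=\nabla a\,\d t-\nu\,\d\ell
\end{equation}
with a locally finite measure $\ell\ge0$ carried by $\{t;\ x(t)\in\Gamma\}$. For Borel sets $S\subset\R^{2n}$ and $S'\subset T^*\Gamma$:

{\rm (i)} $\mu(S)=0$ if and only if almost every ray spends zero time in $S$. Also, $\sigma(S')=0$ if and only if $\ell\{t;\ (x,\xi')\in S'\}=0$ for almost every ray.

{\rm (ii)} Almost every ray which spends positive time in $S$ returns to $S$ at arbitrarily large times.

{\rm (iii)} If $a=1\in\mathcal O$ and $O$ is the orbit of a double normal $[x,y]$ of length $L$, then $\sigma\{(x,0)\}=\sigma\{(y,0)\}=2\mu(O)/L$.
\end{lemma}

\begin{proof}
The number $b_1$ is the mean of $\nu\cdot\partial_\xi b$ over the segment with ends $\xi'\pm\sqrt{R_0}\,\nu$. Let $\hat\sigma$ be $\sigma$ spread uniformly over those segments. Put $\theta=\d\mu/\d(\mu+\hat\sigma)$ and
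\[
Y=\theta H_p-(1-\theta)\,\nu\cdot\partial_\xi .
\]
Then $\mu+\hat\sigma$ is a stationary solution of the continuity equation for the bounded Borel field $Y$. The superposition principle \cite[Theorem~8.2.1]{AGS} gives a measure on the integral curves of $Y$, parametrized by $s\in[0,1]$, all of whose marginals equal $\mu+\hat\sigma$. We concatenate copies of it as a Markov chain. This gives a measure on integral curves defined for $s\in\R$, with the same marginals, invariant under $s\mapsto s+1$.

Almost every curve stays in $\{p\le0,\ x\in\bar\Omega\}$. For almost every $s$, it has $p=0$ if $\theta>0$, and $x\in\Gamma$ if $\theta<1$. Where $p<0$, it therefore runs along one of the segments above, from the outgoing end to the incoming one. The bounded function $\xi\cdot X$ has derivative at most $C\theta-(1-\theta)$, so $t=\int_0^s\theta$ tends to $\pm\infty$ with $s$. In the variable $t$ we get \eqref{bounce} and $p=0$, where $\ell$ is the image of $(1-\theta)\,\d s$. The atoms of $\ell$ are the reflections.

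We check that this is a ray near a glancing time $t_0$. The variables $(x',\xi')$ obey Hamilton's equations, and
\[
\dot x_n=2\xi_n,\qquad \d\xi_n=\partial_{x_n}R\,\d t+\d\ell,\qquad \tfrac{\d}{\d t}\xi_n^2=2\xi_n\partial_{x_n}R .
\]
If $R_1>0$ at $t_0$, then $\xi_n$ increases strictly, so $x_n>0$ for $t\ne t_0$ and the curve is an orbit of $H_p$. If $R_1<0$, then $R_0(x',\xi')\ge x_n/C$ and $\dot R_0=O(x_n)$. By Gronwall's inequality $R_0=x_n=0$, and the curve glides. If $R_1=0$, the last equation gives $\xi_n=O(|t-t_0|^2)$, so the curve has derivative $H_p$ at $t_0$. These are the requirements in the definition of a ray.

Now (i) follows from the marginals, and (ii) is Poincar\'e's recurrence theorem for the shift. In (iii), a ray either avoids $O$ or stays on it. In the second case it spends time $L$ on $O$ in each period, and $\ell$ gives mass $2$ to each end. Average over $s$.
\end{proof}

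Note that $\d\ell=-R_1\,\d t$ on a gliding arc.

\section{Comparing the energies}\label{sec3}

\begin{prop}\label{main}
Let $a$ satisfy {\rm (A)}. There are $\gamma_0,\l_0,c>0$ and a neighborhood of $a$ in $C^\infty(\bar\Omega)$ such that \eqref{key} holds for every eigenpair whenever $m=\gamma^2\tilde a$, with $\tilde a$ in that neighborhood, and
\[
\gamma\ge\gamma_0,\qquad\Re\l\ge\l_0,\qquad|\Im\l|\le c/\gamma.
\]
If $\Omega$ satisfies {\rm (B)}, the same is true with $\tilde a=1$.
\end{prop}

We argue by contradiction, in this section and in the next one. Take a sequence of eigenpairs with $\tilde a\to a$ and
\begin{equation}\label{seq}
\gamma\to\infty,\quad\Re\l\to\infty,\quad\gamma\Im\l\to0,\quad\int m|u|^2\le\int|v|^2=1.
\end{equation}
We drop the tilde and write $Z$ for the set $Z(a)$ of the limit profile. There are two wavelengths,
\[
h=1/\Re\l,\qquad\hbar=h/\gamma,\qquad\text{and}\quad z:=h^2\l^2=1+o(\hbar).
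\]
Put $q=m-1$ and $w=u-v\in H^2_0$. The function $w$ solves an elliptic Dirichlet problem of order four, so $u$ and $v$ are smooth in $\bar\Omega$. Let $f=v|_\Gamma$ and $g=h\partial_\nu v$. Then $U=\gamma u$ satisfies
\begin{equation}\label{U}
(\hbar^2\Delta+za)U=0,\quad\int a|U|^2\le1,\quad U|_\Gamma=\gamma f,\quad\hbar\partial_\nu U=g.
\end{equation}

\subsection{Analysis of the Cauchy data}

\begin{lemma}\label{trace}
We have $\|f\|\le C/\gamma$.
\end{lemma}

\begin{proof}
Let $P=h^2\Delta+z$. Then $Pw=-zqu$ and $\|P\bar v\|=o(h)$. Since $\|u\|\le C/\gamma$, we get $\|w\|\le C$ and $\|w\|_{H^2_h}\le C\gamma$. Also $\int Pw\,\bar v=\int w\,P\bar v=o(1)$, and hence
\[
\int Pw\,\bar w=-z\int q|u|^2+o(1)=O(1).
\]
Thus $\|w\|_{H^1_h}\le C$.

On $\Gamma$ we have $Xw=0$ and $h^2\partial_\nu Xw=h^2\Delta w=-zqf$. By Green's formula,
\[
\begin{split}
-z\int_\Gamma q|f|^2+o(1)&=\int (PXw)\,\bar v\\
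&=-z\int X(qu)\,\bar u-\int X(Pw)\,\bar w+\int[P,X]w\,(\bar u-\bar w).
\end{split}
\]
The last integral is $O(\|w\|_{H^2_h}\|u\|+\|w\|^2_{H^1_h})=O(1)$. Integrating by parts, we see that the middle term is $I+O(1)$, where $I=\int Pw\,X\bar w=O(1/\hbar)$. One more integration by parts gives $\Re I=O(\|w\|_{H^1_h}^2)$. There are no boundary terms because $w\in H^2_0$. Since $z=1+o(\hbar)$, we get $\Re(I/z)=O(1)$. Divide by $-z$ and take real parts:
\[
\int_\Gamma q|f|^2=\Re\int X(qu)\,\bar u+O(1)=\frac12\int_\Gamma q|f|^2+O(1).\qedhere
\]
\end{proof}

\subsection{The two limit measures}
Fix $\chi\in C_0^\infty((-3,3))$ with $0\le\chi\le1$ and $\chi=1$ on $[-2,2]$. Write $\chi_h=\chi(-h^2\Delta_\Gamma)$.

We start with $v$. Let $v_1$ solve $(h^2\Delta+1+\i h)v_1=0$, $v_1|_\Gamma=f$. Pairing it with the solutions in \eqref{rellich}, with $a=1$, we get by duality
\[
\|v_1\|+\|h\partial_\nu v_1\|_{H^{-1}_h}\le C\|f\|\le C/\gamma.
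\]
So $v_0=v-v_1$ vanishes on $\Gamma$, $\|v_0\|\to1$, and $\|(h^2\Delta+1)v_0\|=o(h)$. The trace $g_0=h\partial_\nu v_0$ is bounded in $L^2$, and
\begin{equation}\label{g}
\|\chi_h(g-g_0)\|\to0,\qquad\|\chi_{\hbar/\delta}\,g\|\le C_\delta\quad\text{for each }\delta>0.
\end{equation}
By \eqref{GL}, the $h$-measures $\mu^v$ and $\sigma^v$ of $v_0$ and $g_0$ form a balanced pair for the Euclidean rays, and $\mu^v$ has mass $1$.

We treat $U$ in the $\hbar$-calculus. Let $U_0=U-\mathcal K(\gamma f)$, where $\mathcal K$ is the elliptic parametrix for $b=za$ and $\Pi=1-\chi_{\hbar/K}$, with $K$ fixed and large. Then $\|U-U_0\|\to0$, and \eqref{GL} applies to $U_0$ by Lemma~\ref{trace}. Denote its measures by $\mu,\sigma_D,\sigma_N,\sigma_{ND}$. Microlocally near $\{R_0\ge0\}$, the Cauchy data of $U_0$ are $(\gamma f,g)$.

The function $\gamma v$ has the same Cauchy data as $U$. It solves $(\hbar^2\Delta+z\gamma^{-2})\gamma v=0$ and has norm at most $1/\hbar$. Apply \eqref{ell} to it, with $\Pi$ microsupported in a compact subset of $\{\xi'\ne0\}$. We get $\sigma_{ND}=|\xi'|\sigma_D$ on $\{R_0\ge0,\ \xi'\ne0\}$. Hence the last integral in \eqref{GL} is taken over $\xi'=0$ only. It vanishes when $b$ is odd in $\xi$, since $b_0(x,0)=0$ then.

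Let $\mu^U$ and $\sigma^U$ be the even parts of $\mu$ and $\sigma_N+R_0\sigma_D$ under $\xi\mapsto-\xi$ and $\xi'\mapsto-\xi'$. Applying \eqref{GL} to the odd part of an arbitrary $b$, we see that $(\mu^U,\sigma^U)$ is a balanced pair for the $a$-rays.

The next lemma is the limit form of Snell's law. Let $\pi:T^*\Gamma\to\Gamma$ be the projection, and identify $\Gamma$ with the zero section.

\begin{lemma}\label{snell}
We have $\pi_*\sigma^v\le\sigma_N|_{\xi'=0}$, and both measures are carried by $Z$.
\end{lemma}

\begin{proof}
For a small fixed $\delta$ and large $\gamma$, $\chi_h=\chi_h\chi_{\hbar/\delta}$. If $\phi\in C^\infty(\Gamma)$, then $[\phi,\chi_h]=O(h)$, and \eqref{g} yields
\[
\int|\phi|^2\d\sigma^v=\lim\|\phi\chi_h\chi_{\hbar/\delta}\,g\|^2\le\lim\|\phi\chi_{\hbar/\delta}\,g\|^2=\int|\phi|^2\chi^2(|\xi'|^2/\delta^2)\,\d\sigma_N .
\]
Letting $\delta\to0$, we get the inequality.

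Apply Lemma~\ref{super} to $(\mu^U,\sigma^U)$. Let $S$ be the union of the short initial pieces of all $a$-rays leaving $\Gamma$ perpendicularly. A ray with a perpendicular reflection spends positive time in $S$. By (ii), almost every such ray has perpendicular reflections at arbitrarily large times, so all of them occur in $Z$. By (i), $\sigma^U|_{\xi'=0}$ is carried by $Z$. This measure dominates $\sigma_N|_{\xi'=0}$.
\end{proof}

Now apply Lemma~\ref{super} to $(\mu^v,\sigma^v)$. A ray passes through a given point at isolated times only, because its one-sided velocities do not vanish. Since $Z$ is countable, almost every one of these Euclidean rays has the following property:
\begin{equation}\label{atomic}
\text{$\ell$ is purely atomic, and all reflections occur in $Z$.}
\end{equation}

\subsection{Proof of Proposition~\ref{main} for a variable index}
Assume (A). Since $\mu^v\ne0$, there is a Euclidean ray satisfying \eqref{atomic}. It has a reflection, at a time $t_0$, because $\Omega$ is bounded. It then moves along a line until the next time $t_1\in\supp\ell$.

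Suppose that $t_1$ is glancing. By (A), the contact has finite order. After $t_1$ the ray either enters $\Omega$, and then $t_1\notin\supp\ell$, or it glides, and then $\ell$ is not purely atomic. Both are impossible, so $t_1$ is a reflection. The same argument applies backward from $t_0$. We get three successive reflections in $Z$ joined by segments, contrary to (A).\qed

\section{Comparing the energies --- The constant index case}\label{sec4}

We continue with the sequence \eqref{seq}, assuming now $a=1$ and (B).

\subsection{Reduction to one double normal}
A ray satisfying \eqref{atomic} is a polygon with vertices in $Z$. There are countably many possible oriented sides. By Lemma~\ref{super}(ii), almost every such ray repeats a side and is therefore periodic. By (B), it is a double normal.

Let $[x_j,y_j]$ be the double normals, $L_j$ their lengths, and $c_j=\sigma^v\{(x_j,0)\}$. Since $\mu^v$ is carried by their orbits, Lemma~\ref{super}(iii) gives $\sum L_jc_j/2=1$. By \eqref{U}, Lemma~\ref{super}(iii) and Lemma~\ref{snell},
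\[
1\ge\mu^U(\R^{2n})\ge\sum_j\frac{L_j}2(\sigma_N+\sigma_D)\{(x_j,0)\}\ge\sum_j\frac{L_j}2c_j=1.
\]
Equality holds throughout, also with $y_j$ in place of $x_j$. Hence $\mu^U$ is carried by those orbits, and by Lemma~\ref{super}(i), $\sigma^U$ is carried by their ends. On $\{|\xi'|<1\}$ we obtain
\begin{equation}\label{equal}
\sigma_D=0,\qquad\sigma_N=\sigma^v=\sum_jc_j\big(\delta_{(x_j,0)}+\delta_{(y_j,0)}\big).
\end{equation}

Fix a double normal $[x,y]$ with $c_j>0$. Let $\kappa$ be the square of the billiard map near its fixed point $(x,0)$, and let $J$ be the differential of $\kappa$ there. We use $(x-y)^\perp\cong\R^d$, $d=n-1$, as a chart at both ends. The distance between the points with coordinates $e_0$ and $e_1$ has quadratic part $(A_xe_0\cdot e_0-2e_0\cdot e_1+A_ye_1\cdot e_1)/(2L)$. Therefore, the linearized positions $e_k$ and momenta $\eta_k$ at successive reflections satisfy
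\[
e_{k-1}+e_{k+1}=2A_ke_k,\qquad L\eta_k=e_{k+1}-A_ke_k,
\]
where $A_k=A_x$ for even $k$ and $A_k=A_y$ for odd $k$. If $e_0=0$, then
\[
e_2=2A_ye_1,\qquad e_4=4A_y(2A_xA_y-1)e_1.
\]
If $\eta_0=0$, then
\[
L\eta_2=2A_x(A_yA_x-1)e_0,\qquad L\eta_4=4A_x(2A_yA_x-1)(A_yA_x-1)e_0.
\]
Thus (B) implies
\begin{equation}\label{transv}
J\mathcal L\cap\mathcal L=J^2\mathcal L\cap\mathcal L=\{0\}\quad\text{for }\mathcal L=\{0\}\times\R^d\text{ and }\mathcal L=\R^d\times\{0\}.
\end{equation}
In particular, $x$ is isolated among the ends of the double normals.

Let $\phi$ be a cutoff equal to $1$ near $x$, with small support. Put $G=\phi\chi_hg$ and $G'=\phi\chi_{2\hbar}g$. By \eqref{equal}, both $\|G\|^2$ and $\|G'\|^2$ tend to $c_j$. Since $G=\chi_hG'+o(1)$ and $0\le\chi_h\le1$,
\[
\|G'-G\|^2\le\|G'\|^2-\|\chi_hG'\|^2+o(1)\to0.
\]
So the whole mass of $G$ concentrates at $(x,0)$, both in the $h$-calculus and in the $\hbar$-calculus.

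The functions $v_0$ and $U_0$ solve their equations up to $o(h)$ and $o(\hbar)$. Their Dirichlet traces tend to zero microlocally near $(x,0)$ and $(y,0)$. The chord is transversal to $\Gamma$ and has no other contact with it. By geometric optics, the Neumann trace at each end is then, microlocally and up to $o(1)$, the image of the one at the other end under a Fourier integral operator associated with the billiard map. Composing, we get
\begin{equation}\label{mono}
\|M_hG-G\|\to0,\qquad\|M_\hbar G-G\|\to0.
\end{equation}
Here $M_h$ and $M_\hbar$ are compactly microlocalized Fourier integral operators of order zero associated with $\kappa$, in the two calculi. Their principal symbols have modulus one at the fixed point. Since $G$ concentrates there, we may change them elsewhere so that both norms are at most $1+o(1)$.

\subsection{One profile and two wavelengths}
After we normalize $G$, the following lemma completes the proof of Proposition~\ref{main}.

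\begin{lemma}
Let $\kappa$, $M_h$, $M_\hbar$ be as above, with \eqref{transv}, and let $h\to0$, $\gamma=h/\hbar\to\infty$. No sequence of unit vectors $G\in L^2(\R^d)$ concentrating at $0\in\R^{2d}$ in both calculi satisfies \eqref{mono}.
\end{lemma}

\begin{proof}
Let $\varphi^h_\zeta$ be the normalized Gaussian coherent state at $\zeta=(e,\eta)\in\R^{2d}$. The map $T_hG(\zeta)=(2\pi h)^{-d/2}\langle G,\varphi^h_\zeta\rangle$ is an isometry into $L^2(\R^{2d})$. For a large $K$, put
\[
\mathcal V=\{|\eta|>K(\sqrt h+|e|)\},\qquad\mathcal W=\{|e|>K(\sqrt\hbar+|\eta|)\}.
\]
We first show that for $K$ fixed and large enough,
\begin{equation}\label{third}
\limsup\|1_{\mathcal V}T_hG\|^2\le2/5,\qquad\limsup\|1_{\mathcal W}T_\hbar G\|^2\le2/5.
\end{equation}

Let $B$ be a small ball centered at $0$. Then $T_hG=1_BT_hG+o(1)$. For $j=0,1,2$, $\zeta'\in B$ and every $k$, we have the standard bound
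\[
|\langle M_h^j\varphi^h_{\zeta'},\varphi^h_\zeta\rangle|\le C_k\big(1+h^{-1/2}|\zeta-\kappa^j(\zeta')|\big)^{-k}.
\]
It follows by integration by parts after rescaling by $\sqrt h$, see e.g.\ \cite{CNR}. Let
\[
B_j=\{\zeta'\in B;\ \dist(\kappa^j(\zeta'),\mathcal V)\le\sqrt{Kh}\}.
\]
Schur's test gives $\|1_{\mathcal V}T_hM_h^jT_h^*1_{B\setminus B_j}\|\le C/K$. Together with \eqref{mono}, this implies
\[
\|1_{\mathcal V}T_hG\|\le\|1_{B_j}T_hG\|+C/K+o(1),\quad j=0,1,2.
\]
If $\zeta'\in B_j$, then $\kappa^j(\zeta')=(e,\eta)$ satisfies $\eta\ne0$ and $|e|\le CK^{-1/2}|\eta|$. For large $K$ and small $B$, the set $B_j$ therefore lies in a narrow punctured cone around $J^{-j}(\{0\}\times\R^d)$. By \eqref{transv}, the three sets are disjoint, so one of them carries at most a third of the mass. This proves the first bound in \eqref{third}. The second one is proved in the same way, with $\hbar$ and $\R^d\times\{0\}$.

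Next we show that $\mathcal V$ and $\mathcal W$ together account for the whole mass. Write $\zeta=\sqrt h\,(e,\eta)$ and $\zeta'=\sqrt\hbar\,(e',\eta')$. A Gaussian integral gives
\[
|\langle\varphi^h_\zeta,\varphi^\hbar_{\zeta'}\rangle|^2=\Big(\frac{2\sqrt\gamma}{1+\gamma}\Big)^d\exp\Big(-\frac\gamma{1+\gamma}\big(|e-\gamma^{-1/2}e'|^2+|\eta'-\gamma^{-1/2}\eta|^2\big)\Big).
\]
If $\zeta\notin\mathcal V$ and $\zeta'\notin\mathcal W$, then $|\eta|\le K(1+|e|)$ and $|e'|\le K(1+|\eta'|)$. For $\gamma\ge4K^2$ this implies
\[
|e-\gamma^{-1/2}e'|+|\eta'-\gamma^{-1/2}\eta|\ge\tfrac12(|e|+|\eta'|)-1.
\]
So the exponential has a bounded integral over that set of $(e,\eta,e',\eta')$. The squared Hilbert--Schmidt norm of $1_{\mathcal V^c}T_hT_\hbar^*1_{\mathcal W^c}$ is therefore at most $C_K\gamma^{-d/2}$. It tends to zero because $d\ge1$. Hence $\|1_{\mathcal V^c}T_hG\|\le\|1_{\mathcal W}T_\hbar G\|+o(1)$, and \eqref{third} gives $1\le4/5$.
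\end{proof}

\section{Counting the ITEs}\label{sec5}

Fix $m>1$ for which the conclusion of Proposition~\ref{main} holds. Put $q=m-1$ and
\[
[(u,v),(u',v')]=\int_\Omega(mu\bar u'-v\bar v')\,\d x.
\]

\subsection{Counting the real ITEs}
We prove \eqref{weyl}. The argument is a variant of the signed count in \cite{LV1,LV2}, based on the quadratic form used in \cite{PaS,CGH}. For $\tau=r^2$ and $w\in D:=H^2\cap H^1_0$, let
\[
Q_\tau(w)=\int q^{-1}|(\Delta+\tau)w|^2+\tau\int(\Delta+\tau)w\,\bar w .
\]
To $w$ we associate $u=-(\tau q)^{-1}(\Delta+\tau)w$ and $v=u-w$. Then
\begin{equation}\label{Q}
Q_\tau(w,\phi)=-\tau\int u\,(\Delta+\tau m)\bar\phi,\qquad Q_\tau(w)=\tau^2\int qu\bar v.
\end{equation}
The kernel of $Q_\tau$ on $H^2_0$ thus corresponds to the eigenpairs with $\l=r$. On that kernel, $\int(\Delta+\tau)w\,\bar w=-\tau\int q|u|^2$, and so
\[
\partial_\tau Q_\tau(w)=\tau\Big(-2\Re\int u\bar w-\int q|u|^2+\|w\|^2\Big)=-\tau\,[(u,v),(u,v)].
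\]
For $r\ge\l_0$ this is negative definite, by \eqref{key}. On $H_0^2$, $Q_\tau$ is a fixed coercive form plus a compact one depending polynomially on $\tau$. Hence its negative index increases at each ITE $r\ge\l_0$ by the geometric multiplicity. If $r$ is not an ITE, we get
\begin{equation}\label{flow}
N(r)=\ind(Q_\tau|_{H^2_0})+O(1).
\end{equation}
Assume also that $\tau$ is not a Dirichlet eigenvalue of $-\Delta$ or of $-m^{-1}\Delta$. The excluded $r$ are recovered at the end by right continuity.

The index on $D$ can be found exactly. Let $A=-\Delta_D-\tau$, where $\Delta_D$ is the Dirichlet Laplacian. Writing $w=A^{-1}q^{1/2}\phi$, we get
\[
Q_\tau(w)=\|\phi\|^2-\tau\langle q^{1/2}A^{-1}q^{1/2}\phi,\phi\rangle.
\]
The index is the number of the eigenvalues of $\tau q^{1/2}A^{-1}q^{1/2}$ larger than $1$. This is the sum of $\dim\ker(A-s\tau q)$ over $0<s<1$. The eigenvalues of $A-s\tau q$ decrease strictly with $s$, so
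\begin{equation}\label{BS}
\ind(Q_\tau|_D)=N_m(r)-N_1(r).
\end{equation}

Since $Q_\tau$ is invertible on $H^2_0$, we have a $Q_\tau$-orthogonal decomposition $D=H^2_0\oplus D'$. It remains to show that
\begin{equation}\label{rest}
\ind(Q_\tau|_{D'})=O(r^{n-1}).
\end{equation}
For $w\in D'$, the functions $u,v\in L^2$ solve the two equations in \eqref{ITP}, by \eqref{Q}. Since $-\Delta w=\tau(mu-v)$, we may put
\[
u_*=u+\tau\Delta_D^{-1}(mu)=v+\tau\Delta_D^{-1}v.
\]
This function is harmonic, so its trace $f$ satisfies $\|f\|_{H^{-1/2}}\le C\|u_*\|$. Let $(\tau_j,\phi_j)$ be the Dirichlet eigenvalues and eigenfunctions of $-m^{-1}\Delta$, orthonormal in $L^2(m\,\d x)$. The coefficients in that basis satisfy
\[
(u-u_*)_j=\frac\tau{\tau_j-\tau}(u_*)_j,\qquad(u_*)_j=-\tau_j^{-1}\langle f,\partial_\nu\phi_j\rangle .
\]

Fix $K$ large, and then $K'$ much larger. We impose two sets of linear conditions on $w$. First, $(u_*)_j=0$ whenever $|\sqrt{\tau_j}-r|\le1$. Second, $f$ is orthogonal to the eigenfunctions of $-\Delta_\Gamma$ with eigenvalues at most $(K'r)^2$. By the sharp Weyl law \cite{Se},
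\begin{equation}\label{seeley}
N_m(r)=(2\pi)^{-n}\omega_nr^n\int m^{n/2}\,\d x+O(r^{n-1}),
\end{equation}
and by the Weyl law on $\Gamma$, there are $O(r^{n-1})$ conditions.

For $\tau_j\le K^2\tau$, apply \eqref{ell} to $\phi_j$, with $h=1/r$ and $b=m\tau_j/\tau$. The second set of conditions gives $(u_*)_j=O(r^{-\infty})\|u_*\|$. By the first one, we only need those $j$ for which $|\tau/(\tau_j-\tau)|\le r$. For $\tau_j>K^2\tau$, that factor is at most $1/(K^2-1)$. Hence $\|u-u_*\|\le CK^{-2}\|u_*\|$ for large $r$. Imposing the same conditions with $1$ in place of $m$, we get the same bound for $v-u_*$. For $K$ large, \eqref{Q} then gives $Q_\tau(w)\ge0$.

This proves \eqref{rest}. Now \eqref{weyl} follows from \eqref{flow}--\eqref{seeley}.

\subsection{Multiplicities and complex ITEs}
Writing $u=v+w$ with $w\in H^2_0$ and integrating by parts, we see that $\mathcal P$ is symmetric with respect to $[\cdot,\cdot]$. Let $\Psi=(u,v)$ be an eigenpair.

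If $\l\ge\l_0$ is real and $(\mathcal P-\l^2)\Psi'=\Psi$, then $[\Psi,\Psi]=[\Psi',(\mathcal P-\l^2)\Psi]=0$, contrary to \eqref{key}. This is (a) in Theorem~\ref{thm3}. If $\l^2\notin\R$, then again $[\Psi,\Psi]=0$, and Proposition~\ref{main} gives (b). By (a), the real ITEs with their algebraic multiplicities also satisfy \eqref{weyl}. Subtracting it from \eqref{all}, we get (c).

\section{Conditions (A) and (B) are generic}\label{sec6}

We follow the transversality method of Petkov and Stoyanov \cite{PSt}. See also \cite{St}, where gliding arcs are excluded for generic scattering rays in $\R^3$.

We use Sard's theorem in the following form. Consider $l$ smooth equations $\Phi=0$ in $k$ unknowns, depending on a parameter in a separable Fr\'echet space. Assume that at the solutions of interest, the differential of $\Phi$ in all variables is onto. Then, for a residual set of parameters, those solutions are absent if $l>k$ and isolated if $l=k$. If $l=k$, the map $(\Phi,\Theta)$ is a submersion, and $F$ is a $\sigma$-compact null set, then generically $\Theta\notin F$ at those solutions.

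Indeed, work locally, with the unknowns in a compact ball and with $F$ compact. The bad parameters form a closed set. It is null on suitable finite dimensional slices, so it has no interior. Countably many such local statements suffice.

We also need that for $a\in\mathcal O$, an orthoray never retraces an arc. If it did so in the same direction, it would be periodic with a shorter period. If it did so in the opposite direction, it would reverse halfway. In both cases there would be an intermediate perpendicular reflection. For the same reason, its two ends are distinct. By uniqueness, two orthorays sharing an arc or an end coincide, up to orientation. Consequently, among finitely many distinct orthorays, each arc has a subarc which is met only once.

\subsection{Generic profiles}

\begin{lemma}\label{null}
Let $E$ be the set of the points at which $\Gamma$ is crossed transversally by a line having a contact of infinite order with $\Gamma$. Then $E$ is $\sigma$-compact and null in $\Gamma$.
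\end{lemma}

\begin{proof}
Let $\rho$ be a defining function of $\Omega$, and put $\rho_j(x,\xi)=\partial_t^j\rho(x+t\xi)|_{t=0}$. The common zero set $\Sigma\subset\R^n\times S^{n-1}$ of all $\rho_j$ is compact, so $E$ is $\sigma$-compact.

At $(x,\xi)\in\Sigma$, let $T=\bigcap_j\ker\d\rho_j$. It contains $(\xi,0)$. Define $B_t:T\to\R^n$ by $B_t(\dot x,\dot\xi)=\dot x+t\dot\xi$. Then $\nabla\rho(x+t\xi)\cdot B_t=O(t^\infty)$. The $n\times n$ minors of $B_t$ are thus polynomials vanishing to infinite order at $t=0$. Hence, for every $t$, $B_t$ has rank at most $n-1$, and its range contains $\xi$.

The differential of a transversal intersection point of the line with $\Gamma$ is $B_t$ followed by a projection along $\xi$. Its rank on $T$ is therefore at most $n-2$. The part of $\Sigma$ where $\dim T=k$ lies locally in a $k$-dimensional manifold cut out by some of the $\rho_j$, and at the points of that part, the tangent space of the manifold is $T$. Sard's theorem finishes the proof.
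\end{proof}

\begin{prop}\label{genA}
For every $\Omega$, condition {\rm (A)} holds for a residual set of $a$.
\end{prop}

\begin{proof}
Replace $a$ by $ae^{x_n\psi(x')}$ near $\Gamma$. This keeps $R_0$ and adds $a\psi$ to $R_1$. So the $2n-2$ equations $H_{R_0}^jR_1=0$, $0\le j\le2n-3$, are independent. The glancing set has dimension $2n-3$. Hence $\mathcal O$ is dense, and by compactness it is open. We work in $\mathcal O$.

The \emph{type} of an orthoray records the kind of each arc, and the order of the zero which ends it. This is a zero of $x_n$ for an interior arc, and of $R_1$ for a gliding one. A zero of order $k$ is a simple zero of the derivative of order $k-1$ along the arc. We use that derivative to define the final time of the arc for nearby data, with $a$ extended slightly beyond $\bar\Omega$. Between the arcs we reflect, continue, or project to the glancing set, as the type prescribes.

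In this way, near each orthoray we obtain a smooth map $(a,x)\mapsto(y,\xi')\in T^*\Gamma$. It gives the end $y$, and $\xi'=0$, for every nearby orthoray from $x$ with the same type and with nearby transition times. Countably many such maps describe all orthorays.

Vary $a$ near a subarc of the last arc which is met only once. Take a variation vanishing on the subarc, with an arbitrary transversal gradient. It adds an arbitrary force to the transversal Jacobi equation, so it moves $(y,\xi')$ arbitrarily to first order. Thus, for $k$ distinct orthorays,
\[
(a,x_1,\dots,x_k)\mapsto(x_i,y_i,\xi_i')_{i\le k}
\]
is a submersion. The system $\xi_1'=\dots=\xi'_k=0$ has as many equations as unknowns. Therefore, generically $Z(a)$ is countable, and the $l$-tuples of distinct points of $Z(a)$ avoid any given $\sigma$-compact null subset of $\Gamma^l$.

For $l=1$, use the set $E$ of Lemma~\ref{null}. For $l=2$, use the pairs $(x,y)$ such that the normal line at $y$ crosses $\Gamma$ transversally at $x$. For $l=3$, use the triples such that the line from the first point, reflected at the second one, crosses $\Gamma$ transversally at the third one. The last two sets are null because a line has countably many transversal intersections with $\Gamma$. This gives (A).
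\end{proof}

\subsection{Generic domains}

\begin{prop}\label{genB}
Condition {\rm (B)} holds for a residual set of domains.
\end{prop}

\begin{proof}
The parameter is now a normal displacement $\psi$ of the boundary. It varies the jets of $\Gamma$ at finitely many distinct points independently. A contact of infinite order implies the $2n-2$ independent equations $\rho_2=\dots=\rho_{2n-1}=0$ on the unit tangent bundle of $\Gamma$, which has dimension $2n-3$. So $1\in\mathcal O$ for an open dense set of domains, and we work in that set.

\emph{Polygons.} Consider finitely many orthorays or periodic rays without gliding arcs. Let $p_1,\dots,p_s\in\Gamma$ be their distinct reflection points, ends included. These are $s(n-1)$ unknowns. At each $p_i$, choose one reflection, with neighboring vertices $p'$ and $p''$; they coincide if it is perpendicular. We require that the non-zero vector
\begin{equation}\label{bis}
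\frac{p_i-p'}{|p_i-p'|}+\frac{p_i-p''}{|p_i-p''|}
\end{equation}
be normal to $\Gamma$ at $p_i$. These $s(n-1)$ equations are independent, as we see by tilting the normals. Together with the positions $p_i\in\R^n$ and the shape operators, they still form a submersion. Generically, therefore, there are countably many such configurations, and their positions and shape operators avoid any given $\sigma$-compact null set.

This gives the condition on the eigenvalues of $A_xA_y$. A further contact of a double normal with $\Gamma$ adds $n-1$ unknowns and $n$ independent equations, so generically there is none.

Suppose that a periodic polygon has a non-perpendicular reflection at an end $p_i$ of a polygonal orthoray. Let $p'''$ be the next vertex of that orthoray. The four points $p_i,p',p'',p'''$ are distinct, and $p_i-p'''$ is parallel to \eqref{bis}. This is a null condition on the positions, so generically it does not occur. A polygon with only perpendicular reflections is a double normal. It thus remains to show that generically all orthorays are polygons.

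\emph{Gliding arcs.} Let an orthoray have $k\ge1$ maximal gliding arcs. They are geodesics of $\Gamma$, and each of them is preceded and followed by a segment. Let $p_1,\dots,p_s$ be the distinct points among the reflection points and the ends of those arcs. Let $s'\le2k$ of them not be reflection points. The following equations hold.

\begin{itemize}
\item At each reflection point, \eqref{bis} is normal: $n-1$ equations.
\item At each of the other $s'$ points, one chosen adjacent segment is tangent to $\Gamma$: one equation.
\item At the start of the first gliding arc, the second fundamental form $\mathrm{II}$ vanishes in the direction of the incoming segment: one equation. Otherwise the ray would either not glide there, or would have been gliding already.
\item For each gliding arc, project the directions of the two adjacent segments to $T\Gamma$. The geodesic issued from the first one arrives at the second one: $2n-4$ equations.
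\end{itemize}

The first three groups are independent, by variations of the $2$-jets at the $p_i$. For the last one, choose a subarc $c$ which is met only once, avoids the $p_i$, and has $\mathrm{II}(\dot c,\dot c)\ne0$. Let $\psi$ be supported near it and vanish on the arc. The metric of $\Gamma$ varies by $2\psi\,\mathrm{II}$. This adds the arbitrary force $\mathrm{II}(\dot c,\dot c)\nabla\psi$ to the transversal Jacobi equation, and affects no other equation. So all the equations are independent. Their number is
\[
(s-s')(n-1)+s'+1+k(2n-4)=s(n-1)+1+(2k-s')(n-2).
\]
It exceeds the number of the unknowns, so generically there is no such orthoray.
\end{proof}

\subsection{Proof of Theorems~\ref{thm1}, \ref{thm2} and~\ref{thm3}}
For Theorem~\ref{thm1}, take the union of the neighborhoods given by Proposition~\ref{main}, over all $a$ satisfying (A). It is open, and it is dense by Proposition~\ref{genA}. For Theorem~\ref{thm2}, take the domains of Proposition~\ref{genB}. In both cases, Section~\ref{sec5} gives \eqref{weyl} and Theorem~\ref{thm3} for $\gamma\ge\gamma_0$.

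Finally, let $m=\gamma^2$ be constant, with $\gamma\le1/\gamma_0$. Exchanging $u$ and $v$, we see that $\l$ is an ITE for $m$ exactly when $\gamma\l$ is one for $1/m$, with the same multiplicity. This gives \eqref{weyl} in the remaining case.\qed

\end{document}
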